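\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[A short computation of $\THH$ of $K$-theory of finite fields]{A short computation of the topological Hochschild homology of algebraic $K$-theory of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime and let $q$ be a prime power that generates $(\Z/p)^*$. H\"oning determined the $\F_p$-algebra $V(1)_*\THH(\K(\F_q))$. The answer takes two forms, according to whether $p^2$ divides $q^{p-1}-1$, and we give a short proof of both. Starting from the Adams summand, one spectral sequence with at most one non-zero differential yields $\THH_*(\K(\F_q);H\F_p)$. The $V(1)$-homotopy is then read off from a single derivation of this Hopf algebra. We also obtain $\THH_*(\K(\F_q);H\F_p)$ for every $q$ prime to $p$.
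\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq 5$ and a finite field $\F_q$ of characteristic different from $p$, and write $\K=\K(\F_q)_p$ for its $p$-completed algebraic $K$-theory spectrum. Trace methods approach the algebraic $K$-theory of $\K$ through the $\F_p$-algebra $V(1)_*\THH(\K)$, where $V(1)$ is the sphere modulo $p$ and $v_1$. H\"oning \cite{Ho} computed this algebra for all $q$ that generate $(\Z/p)^*$. The purpose of this paper is to give a short proof of her results.

Denote by $r$ the multiplicative order of $q$ modulo $p$, and by $p^v$ the largest power of $p$ dividing $q^r-1$. According to Quillen \cite{Qu}, the lowest non-zero homotopy group of $\K$ in positive degrees is $\pi_{2r-1}\K=\Z/p^v$. We keep H\"oning's numbering of the cases:
\begin{enumerate}
\item $r=p-1$, $v=1$; \label{c1}
\item $r=p-1$, $v\geq 2$; \label{c2}
\item $r<p-1$, $v\geq 2$; \label{c3}
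\item $r<p-1$, $v=1$. \label{c4}
\end{enumerate}

Her two main theorems concern cases (\ref{c1}) and (\ref{c2}), in which $\K$ maps to the connective Adams summand $\ell_p$. Put $T_*=\THH_*(\K;H\F_p)$. Our proof has two steps.
\begin{enumerate}[label=\alph*)]
\item We compute $T_*$ from a spectral sequence
\[ E^2_{*,*}=\THH_*(\ell_p;H\F_p)\otimes\pi_*(H\F_p\wedge_{\K}\ell_p)\Longrightarrow T_*. \]
It has one non-zero differential in case (\ref{c1}) and none in case (\ref{c2}). \label{stepa}
\item We pass to $V(1)$-homotopy by an exact sequence
\[ \cdots\longrightarrow V(1)_n\THH(\K)\longrightarrow T_n\xrightarrow{\ D\ }T_{n-2p+2}\longrightarrow V(1)_{n-1}\THH(\K)\longrightarrow\cdots \]
in which $D$ is a derivation. \label{stepb}
\end{enumerate}
Below, $E(-)$, $P(-)$ and $\Gamma(-)$ are exterior, polynomial and divided power algebras over $\F_p$.

In case (\ref{c1}) congruences leave only one generator on which $D$ can be non-zero. This generator is the suspension of a homology class of $\K$, and on such classes $D$ is a unit multiple of the Steenrod operation $\mathcal{P}^1_*$. The result is the following (see Theorem \ref{main1}).

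\begin{theorem*}[H\"oning, Angelini-Knoll]
In case (\ref{c1}) the $\F_p$-algebra $V(1)_*\THH(\K)$ is isomorphic to the homology of
\[ E(x,a,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(b),\qquad d(\lambda_2)=xa, \]
where $|x|=2p-3$, $|a|=2p^2-2p+1$, $|\lambda_2|=2p^2-1$, $|\mu_2|=2p^2$ and $|b|=2p^2-2p$.
\end{theorem*}

In case (\ref{c2}) we use that the exact sequence is natural for the coproduct of $\THH(\K)$. The first non-zero value of $D$, or the first multiplicative extension, would give a primitive element of $T_*$ in a degree where there is none. This proves the following (see Theorem \ref{main2}).

\begin{theorem*}[H\"oning]
In case (\ref{c2}) the $\F_p$-algebra $V(1)_*\THH(\K)$ is isomorphic to
\[ E(x)\otimes E(\lambda_1,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\gamma_1), \]
where $|x|=2p-3$, $|\lambda_i|=2p^i-1$, $|\mu_2|=2p^2$ and $|\gamma_1|=2p-2$.
\end{theorem*}

A variant of step \ref{stepa} gives $T_*$ in cases (\ref{c3}) and (\ref{c4}) as well (Theorem \ref{T34}). This includes the case $r=v=1$, which the arXiv version of \cite{Ho} leaves open.

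We know of three earlier proofs of one or both theorems. In case (\ref{c2}), H\"oning determines the homology of $\K$ as a comodule algebra, runs two B\"okstedt spectral sequences, and returns to homotopy by comparing Ext spectral sequences. In case (\ref{c1}), she combines spectral sequences of Brun and Veen with the homology of $\THH(\K)$, computed by Angeltveit and Rognes \cite{AnRo}. Angelini-Knoll \cite{AK} treats case (\ref{c1}) with a May-type spectral sequence and the same homological input. The simplest previous proof is due to Lee and Levy \cite[Sections 5 and 6]{LL} and covers both cases. They filter the ring spectrum, filter its associated graded $p$-adically, and run the resulting spectral sequences for $\THH$. The differentials particular to case (\ref{c1}) are obtained from the Adams--Novikov spectral sequence. Their method also applies to rings and primes not considered here.

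The present proof needs neither the homology of $\THH(\K)$, nor a filtration of $\K$, nor the Adams--Novikov spectral sequence. The only calculation of $\THH$ quoted for the two theorems is the classical one for $\ell_p$, by McClure and Staffeldt \cite{MS}. Of the homology of $\K$ we need only three classes and a vanishing range.

Several ideas are borrowed. The $\K$-linear fiber sequence of Section \ref{secfib}, its Leibniz rule, which goes back to Watanabe \cite{Wat}, and the use of this rule to find divided powers all appear, with $\ku_p$ in place of $\ell_p$, in \cite[Sections 3 and 7.1]{Ho}. We reprove what we need. The spectral sequence in \ref{stepa} is of the kind introduced by Brun \cite{Br} and generalized in \cite{HoBrun}, and \ref{stepb} is a form of the two-line spectral sequence of \cite[Section 7.3]{Ho}. The formula for $\mathcal{P}^1_*$ used in case (\ref{c1}) also enters H\"oning's argument, through the coaction on the homology of $\THH(\K)$. Excluding differentials and extensions by primitivity is a classical device, applied to the B\"okstedt spectral sequence in \cite{AnRo} and \cite{Ho}. The saving here comes from working relative to $\ell_p$ and applying these last two ideas directly to the exact sequence in \ref{stepb}.

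\section{Notations and recollections}\label{secrec}

All constructions are derived, and commutative ring spectra and algebras are $E_\infty$. By a \emph{$B$-ring spectrum} we mean only a commutative monoid in the homotopy category of $B$-modules. Since $p\geq5$, the complex $V(1)$ is a ring spectrum over the sphere $S$ in this sense \cite{Oka}. If $B$ and the $B$-module $X$ are connective, and the $B$-module $Y$ has homotopy only in degree zero, then
\begin{equation}\label{heart}
[X,Y]_B=\Hom_{\pi_0B}(\pi_0X,\pi_0Y)\qquad\text{and}\qquad[X,\Sigma^{-1}Y]_B=0.
\end{equation}

We abbreviate $H=H\F_p$, so that $H_*X$ is mod $p$ homology. Tensor products of graded groups are over $\F_p$, elements are homogeneous, and $\doteq$ means equality up to a unit of $\F_p$. The algebra $\Gamma(\gamma_1)$ has a basis $\gamma_0,\gamma_1,\dots$ with $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$. Writing $P_p(z)=P(z)/(z^p)$, one has
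\[ \Gamma(\gamma_1)=P_p(\gamma_1)\otimes\Gamma(\gamma_p)=\bigotimes_{i\geq0}P_p(\gamma_{p^i}). \]

Let $B$ be a connective commutative ring spectrum with $\pi_0B=\Z_p$. Then $\THH(B)$ is the tensor of $B$ with the circle in commutative ring spectra, and
\begin{equation}\label{bar}
\THH(B;H)=H\wedge_B\THH(B)\simeq H\wedge_{H\wedge B}H.
\end{equation}
Pinching the circle gives a map of commutative $B$-algebras
\[ \Delta\colon\THH(B)\to\THH(B)\wedge_B\THH(B), \]
which makes $\THH_*(B;H)$ a connected graded-commutative Hopf algebra over $\F_p$; see \cite[Theorem 3.9]{AnRo}.

Let $\bar B$ be the cofiber of the unit $S\to B$. The skeleta of the cyclic bar construction filter $\THH(B)$ by $B$-modules, with quotients $B\wedge(\Sigma\bar B)^{\wedge s}$ for $s\geq0$. The augmentation splits off the $0$-skeleton, so the $1$-skeleton provides a natural $B$-linear map $B\wedge\Sigma B\to\THH(B)$. It induces the usual suspension
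\[ \sigma\colon H_nB\to\THH_{n+1}(B;H). \]
If $H\wedge\Sigma\bar B$ is $N$-connective, then the quotients of $\THH(B;H)$ with $s\geq2$ are $2N$-connective. Therefore:
\begin{equation}\label{stable}
\text{if $H_nB=0$ for $0<n<N-1$, then $\sigma$ is bijective for $0<n\leq 2N-3$.}
\end{equation}

We need the following standard facts about the $p$-complete connective Adams summand. The ring $V(1)_*\ell_p$ is $\F_p$, in degree zero. The Hurewicz image of a generator of $\pi_{2p-2}\ell_p$ is $p$ times a generator of $H_{2p-2}(\ell_p;\Z)\cong\Z_p$. The map $\ell_p\to H$ identifies $H_*\ell_p$ with the subalgebra
\[ P(\bar\xi_1,\bar\xi_2,\dots)\otimes E(\bar\tau_2,\bar\tau_3,\dots),\qquad|\bar\xi_i|=2p^i-2,\quad|\bar\tau_i|=2p^i-1, \]
of the dual Steenrod algebra, in which $\beta\bar\tau_2\doteq\bar\xi_2$ and $\mathcal{P}^1_*\bar\xi_2\doteq\bar\xi_1^p$. Finally, McClure and Staffeldt \cite{MS} showed that $H_*\THH(\ell_p)=H_*\ell_p\otimes E(\sigma\bar\xi_1,\sigma\bar\xi_2)\otimes P(\sigma\bar\tau_2)$. This holds for any commutative ring structure on the spectrum $\ell_p$; see \cite[Theorem 5.12]{AnRo}. As the result is free over $H_*\ell_p$, base change gives
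\begin{equation}\label{thhl}
\THH_*(\ell_p;H)=E(\lambda_1,\lambda_2)\otimes P(\mu_2),\qquad\lambda_i=\sigma\bar\xi_i,\quad\mu_2=\sigma\bar\tau_2.
\end{equation}

We also use a special case of a result of Milnor and Moore \cite[Section 4]{MM}. We recall the well-known proof by the Dynkin operator.

\begin{lem}\label{prim}
In a connected graded-commutative Hopf algebra over $\F_p$, a non-zero primitive element of degree prime to $p$ is indecomposable.
\end{lem}

\begin{proof}
Let $\chi$ be the antipode and $\epsilon$ the counit. For $\Delta z=\sum z'\otimes z''$ put $\Phi(z)=\sum|z''|\,\chi(z')z''$. Since $\Delta$ and $\chi$ are multiplicative, $\Phi(zw)=\Phi(z)\epsilon(w)+\epsilon(z)\Phi(w)$. So $\Phi$ kills decomposables, whereas $\Phi(z)=|z|z$ if $z$ is primitive.
\end{proof}

\section{The fiber sequence relating $\K(\F_q)_p$ and a summand of $\ku_p$}\label{secfib}

Quillen \cite{Qu} showed that $K_{2j}(\F_q)=0$ and $K_{2j-1}(\F_q)=\Z/(q^j-1)$ for $j>0$, and that inclusions of finite fields induce injections on $K$-groups. Moreover, $\K(\bar\F_q)_p\simeq\ku_p$ as ring spectra, and the $q$th power Frobenius acts on $\pi_*\ku_p=\Z_p[u]$ by $u\mapsto qu$; see \cite[Chapter VIII]{May}.

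As in \cite[Section 9]{MS}, we consider the field $F=\bigcup_{i\geq0}\F_{q^{p^i}}$ and the commutative $\K$-algebra $L=\K(F)_p$. The number $q^{jp^i}-1$ is divisible by $p$ exactly if $r\mid j$, and then its $p$-adic valuation tends to infinity with $i$. So for $n>0$ the $p$-primary part of the torsion group $K_n(F)$ is $\Z/p^\infty$ if $n=2rj-1$, and zero otherwise. Since it injects into $K_n(\bar\F_q)$, we get
\[ \pi_*L=\Z_p[y]\subset\Z_p[u],\qquad y=u^r. \]
The Frobenius induces a $\K$-algebra automorphism $\psi$ of $L$ with $\psi(y)=q^ry$. If $r=p-1$, then $L\to\ku_p$ followed by the projection to the Adams summand is an equivalence, so $L$ is a model for $\ell_p$.

\begin{lem}\label{fib}
The unit of $L$ is part of a fiber sequence of $\K$-modules
\begin{equation}\label{fibseq}
\K\longrightarrow L\xrightarrow{\ \theta\ }\Sigma^{2r}L
\end{equation}
with $\theta(y)=q^r-1$. If $R$ is a $\K$-ring spectrum such that $y$ maps to zero in $\pi_*(L\wedge_{\K}R)$, then $\theta$ induces a derivation of this ring.
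\end{lem}

\begin{proof}
The cofiber of $y\colon\Sigma^{2r}L\to L$ is $H\Z_p$. By \eqref{heart}, a map from a connective $\K$-module to $L$ that vanishes on $\pi_0$ factors through $y$, uniquely up to homotopy. We can thus define $\theta$ by $\psi=1+y\theta$. Then $\theta(y^j)=(q^{rj}-1)y^{j-1}$.

Let $C$ be the cofiber of $\K\to L$. Since $\theta(1)=0$, the map $\theta$ extends to $C\to\Sigma^{2r}L$. The spectrum $C$ is the $p$-completion of a spectrum with homotopy groups $K_n(F)/K_n(\F_q)$. Hence $C$, like $\Sigma^{2r}L$, has homotopy $\Z_p$ in the degrees $2rj$ with $j>0$, and none elsewhere. The image of $\pi_{2rj}L$ has the same finite index in both groups, namely the order of $\pi_{2rj-1}\K=\Z_p/(q^{rj}-1)$. So $C\to\Sigma^{2r}L$ is an equivalence.

Let $m\colon L\wedge_{\K}L\to L$ be the product. Substitute $\psi=1+y\theta$ into $\psi m=m(\psi\wedge\psi)$. As $L\wedge_{\K}L$ is connective, we may cancel $y$ and obtain
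\[ \theta m=m(\theta\wedge1+1\wedge\theta)+y\,m(\theta\wedge\theta). \]
This implies the last assertion.
\end{proof}

\begin{lem}\label{gamma}
We have $\pi_*(H\wedge_{\K}L)=\Gamma(\gamma_1)$ with $|\gamma_1|=2r$, and $y$ maps to zero in this ring.
\end{lem}

\begin{proof}
Apply $H\wedge_{\K}-$ to \eqref{fibseq}. We find that the connective ring $H\wedge_{\K}L$ has $\pi_0=\F_p$, and that $\theta\colon\pi_n\to\pi_{n-2r}$ is bijective for $n>0$. So its homotopy has a basis $\gamma_0=1,\gamma_1,\gamma_2,\dots$ with $\theta\gamma_n=\gamma_{n-1}$. Since $\theta(y)=q^r-1$ is zero mod $p$, the image of $y$ is zero, and $\theta$ is a derivation. Now $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$ follows by induction on $i+j$, by applying $\theta$ to both sides.
\end{proof}

\section{The mod $p$ homology of $\K(\F_q)$ in low degrees}

In this section $r=p-1$, so that $L=\ell_p$. The next lemma is all we need to know about $H_*\K$. Complete descriptions can be found in \cite[Section 7]{AnRo} and \cite[Section 5]{Ho}.

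\begin{lem}\label{hom}
The classes $\bar\xi_2,\bar\tau_2\in H_*L$ lift to classes $\tilde\xi_2,\tilde\tau_2\in H_*\K$. In case (\ref{c2}) the class $\bar\xi_1$ lifts as well. In case (\ref{c1}) we have $\theta(\bar\xi_1)\neq0$, and $H_n\K=0$ for $0<n<2p^2-2p-1$.
\end{lem}

\begin{proof}
A class lifts if and only if $\theta$ kills it. In degrees less than $2p^2-2$ the algebra $H_*L$ agrees with $P(\bar\xi_1)$. Hence $\theta(\bar\tau_2)$, which has the odd degree $2p^2-2p+1$, is zero. So $\bar\tau_2$ lifts, and therefore so does $\bar\xi_2\doteq\beta\bar\tau_2$.

In integral homology $y=pt$ for a generator $t$ of $H_{2p-2}(L;\Z)$. It follows that
\[ \theta(t)=(q^{p-1}-1)/p\in H_0(L;\Z)=\Z_p. \]
Reducing mod $p$, we see that $\theta(\bar\xi_1)$ is zero in case (\ref{c2}) and a unit in case (\ref{c1}). We also see that $y$ maps to zero in $H_*L$, so $\theta$ is a derivation of $H_*L$ by Lemma \ref{fib} with $R=\K\wedge H$. In case (\ref{c1}) this gives $\theta(\bar\xi_1^j)\doteq\bar\xi_1^{j-1}$ for $0<j<p$. Thus $\theta\colon H_nL\to H_{n-2p+2}L$ is bijective for $0<n<2p^2-2p$, which gives the vanishing range.
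\end{proof}

\section{The algebra $\THH_*(\K(\F_q)_p;H\F_p)$}

Recall that $T_*=\THH_*(\K;H)$.

\begin{lem}\label{ss}
Let $B$ be $L$ or $H\Z_p$, and put $A=H\wedge_{\K}B$. There is a multiplicative first quadrant spectral sequence
\[ E^2_{s,t}=\THH_s(B;H)\otimes\pi_tA\Longrightarrow T_{s+t} \]
whose edge homomorphism $T_*\to\THH_*(B;H)$ is induced by $\K\to B$.
\end{lem}

\begin{proof}
Among augmented commutative $H$-algebras, $H$ is a zero object and pushouts are relative smash products. In view of \eqref{bar}, the Puppe sequence of $H\wedge\K\to H\wedge B$ reads
\[ H\wedge\K\to H\wedge B\to A\to\THH(\K;H)\to\THH(B;H). \]
In particular, $H\wedge_A\THH(\K;H)\simeq\THH(B;H)$. Now take the Atiyah--Hirzebruch spectral sequence of the $A$-algebra $\THH(\K;H)$, which belongs to the multiplicative filtration by the $t$-connective modules $\tau_{\geq t}A\wedge_A\THH(\K;H)$. Its $E^2$-page is as stated because $\pi_0A=\F_p$.
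\end{proof}

The zeroth column of $E^\infty$ is a subalgebra of $T_*$. In each application below, $E^\infty$ is the tensor product of this column with a free graded-commutative algebra. Any choice of representatives for the free generators then gives an isomorphism of algebras $E^\infty\cong T_*$.

\subsection{The first two cases}

\begin{thm}\label{T12}
As an $\F_p$-algebra,
\[ T_*\cong\begin{cases}
E(a,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(b)&\text{in case (\ref{c1})},\\
E(\lambda_1,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\gamma_1)&\text{in case (\ref{c2})}.
\end{cases} \]
The degrees are those given in the introduction, and $\lambda_2=\sigma\tilde\xi_2$.
\end{thm}

\begin{proof}
Take $B=L$ in Lemma \ref{ss}. By \eqref{thhl} and Lemma \ref{gamma},
\[ E^2=E(\lambda_1,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\gamma_1). \]
The $\gamma_n$ lie in column zero and so are infinite cycles. By Lemma \ref{hom} and the naturality of $\sigma$, the classes $\lambda_2$ and $\mu_2$ are in the image of the edge homomorphism, so they are infinite cycles too. In case (\ref{c2}) the same holds for $\lambda_1$, and the spectral sequence collapses.

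In case (\ref{c1}), Lemma \ref{hom} and \eqref{stable} give $T_{2p-1}\cong H_{2p-2}\K=0$. So $\lambda_1$ supports a differential, which can only be $d^{2p-1}\lambda_1\doteq\gamma_1$. This leaves
\[ E^{2p}=E(a,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(b),\qquad a=\lambda_1\gamma_1^{p-1},\quad b=\gamma_p. \]
The class $a$ lies in column $2p-1$, so all later differentials vanish on it, and $E^{2p}=E^\infty$.
\end{proof}

\subsection{The last two cases}

This subsection is not needed for the main theorems. It uses B\"okstedt's calculation $\THH_*(H\Z_p;H)=E(\lambda_1)\otimes P(\mu_1)$, where $|\lambda_1|=2p-1$ and $|\mu_1|=2p$; see \cite[Theorem 5.12]{AnRo}.

\begin{thm}\label{T34}
In cases (\ref{c3}) and (\ref{c4}) the $\F_p$-algebra $T_*$ is isomorphic to $E(e,\lambda_1)\otimes P(\mu_1)\otimes\Gamma(\gamma_1)$, where $|e|=2r+1$ and $|\gamma_1|=2r$.
\end{thm}

\begin{proof}
Take $B=H\Z_p$ in Lemma \ref{ss}. Then $A$ is the cofiber of multiplication by $y$ on $H\wedge_{\K}L$, so Lemma \ref{gamma} gives $\pi_*A=\Gamma(\gamma_1)\otimes E(e)$. The columns $0<s<2p-1$ are zero. With $k=(p-1)/r$, the only possible differentials on generators are therefore $d^{2p-1}\lambda_1\doteq\gamma_1^k$ and $d^{2p}\mu_1\doteq\gamma_1^{k-1}e$. It suffices to show that both targets are non-zero in $T_*$.

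The map $\pi_nA\to T_n$ is bijective for $n<2p-2$, and $2r+1\leq p<2p-2$. Hence $\gamma_1$ and $e$ are non-zero in $T_*$, and they are primitive for degree reasons. Among the bihomogeneous components of $\Delta(\gamma_1^j)$ and $\Delta(\gamma_1^je)$ are $j\gamma_1^{j-1}\otimes\gamma_1$ and $\gamma_1^j\otimes e$, respectively. By induction, $\gamma_1^j$ and $\gamma_1^je$ are non-zero for all $j<p$.
\end{proof}

\section{The $V(1)$-homotopy of $\THH(\K(\F_q)_p)$}

From now on $r=p-1$. For a $\K$-module $M$ we put $h_*M=\pi_*(H\wedge_{\K}M)$, so that $T_*=h_*\THH(\K)$. We write $W_*=V(1)_*\THH(\K)$.

\begin{lem}\label{les}
There is an exact sequence, natural in the $\K$-module $M$,
\[ \cdots\longrightarrow V(1)_nM\xrightarrow{\ \rho\ }h_nM\xrightarrow{\ D\ }h_{n-2p+2}M\xrightarrow{\ \partial\ }V(1)_{n-1}M\longrightarrow\cdots. \]
If $M$ is a commutative $\K$-algebra, then $\rho$ is a ring homomorphism, $D$ is a derivation, and $\partial(z)w=\partial(z\rho(w))$. In particular, the ideal $\im\partial$ has square zero, and $\partial\rho(w)=xw$ for the class $x=\partial(1)$ of degree $2p-3$.
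\end{lem}

\begin{proof}
Since $V(1)_*L=\F_p$, it follows from \eqref{heart} that $V(1)\wedge L\simeq H$ as $\K$-ring spectra. Smashing \eqref{fibseq} over $\K$ with $R=V(1)\wedge M$ thus gives the sequence, with $D$ induced by
\[ \bar\theta=V(1)\wedge\theta\colon H\to\Sigma^{2p-2}H. \]
If $M$ is a commutative $\K$-algebra, this is a sequence of right $\pi_*R$-modules. As $y$ is zero in $V(1)_*L$, Lemma \ref{fib} shows that $D$ is a derivation.
\end{proof}

We will work with degrees modulo $2p$. Then $D$ has degree $2$ and $\partial$ has degree $-3$.

\subsection{The first case}

\begin{lem}\label{diff}
In case (\ref{c1}) we have $D\lambda_2\doteq a$ in $T_*$.
\end{lem}

\begin{proof}
The Steenrod algebra is spanned by $\mathcal{P}^1$ in degree $2p-2$, so the map of spectra underlying $\bar\theta$ is a multiple of $\mathcal{P}^1$. It is a non-zero multiple, because $\theta$, and hence $V(1)\wedge\theta$, is non-zero in homology by Lemma \ref{hom}. So for every spectrum $X$ we have $D\doteq\mathcal{P}^1_*$ on $h_*(\K\wedge X)=H_*X$. Since $\sigma$ is induced by a $\K$-linear map $\K\wedge\Sigma\K\to\THH(\K)$, naturality gives
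\[ D\lambda_2=D\sigma\tilde\xi_2\doteq\sigma\mathcal{P}^1_*\tilde\xi_2. \]
The class $\mathcal{P}^1_*\tilde\xi_2\in H_{2p^2-2p}\K$ is non-zero, as it maps to $\mathcal{P}^1_*\bar\xi_2\doteq\bar\xi_1^p$. By Lemma \ref{hom} and \eqref{stable} with $N=2p^2-2p$, the map $\sigma$ is injective in this degree. So $D\lambda_2$ is a non-zero element of $T_{2p^2-2p+1}=\F_p\{a\}$.
\end{proof}

We rescale $a$ so that $D\lambda_2=a$.

\begin{thm}\label{main1}
In case (\ref{c1}) the $\F_p$-algebra $V(1)_*\THH(\K)$ is isomorphic to the homology of $E(x,a,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(b)$ with respect to the derivation $d$ that sends $\lambda_2$ to $xa$ and vanishes on $E(x,a)\otimes P(\mu_2)\otimes\Gamma(b)$.
\end{thm}

\begin{proof}
Modulo $2p$, the algebra $Q=P(\mu_2)\otimes\Gamma(b)$ lies in degree $0$, and $a$ and $\lambda_2$ have degrees $1$ and $-1$. So $T_*$ lies in degrees $0$ and $\pm1$, which forces $D$ to vanish on $Q$ and on $a$. The differential algebra in the statement is therefore $(E(x)\otimes T_*,\,xD)$. Its homology is the split square-zero extension $\ker D\oplus x\coker D$, where
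\[ \ker D=Q\{1,a,a\lambda_2\},\qquad\coker D=Q\{1,\lambda_2,a\lambda_2\}. \]
By Lemma \ref{les}, the algebra $W_*$ is a square-zero extension of the same algebra by the same module:
\[ 0\longrightarrow\Sigma^{2p-3}\coker D\xrightarrow{\ \partial\ }W_*\xrightarrow{\ \rho\ }\ker D\longrightarrow0. \]
It remains to split $\rho$ multiplicatively. Modulo $2p$, the algebra $\ker D$ lies in degrees $0$ and $1$, and $\im\partial$ lies in degrees $-3$ and $-4$. As $p\geq5$, the residues $0,1,2,-3,-4$ are distinct. In particular $W_n=0$ for $n\equiv2$. So the sum of the $W_n$ with $n\equiv0,1$ is a subalgebra, and $\rho$ maps it isomorphically onto $\ker D$.
\end{proof}

\subsection{The second case}

In this subsection we are in case (\ref{c2}). The algebra $T_*$ is generated by $\gamma_1$, of degree $-2$ modulo $2p$, by $\lambda_1$ and $\lambda_2$, of degree $-1$, and by $\mu_2$ and the $\gamma_{p^i}$ with $i\geq1$, of degree $0$. Since $p\geq5$, Lemma \ref{prim} shows:
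\begin{equation}\label{noprim}
\text{$T_n$ contains no non-zero primitive element if $n\equiv1,2,3\pmod{2p}$.}
\end{equation}
The same is trivially true for $n=0$.

Let $M=\THH(\K)\wedge_{\K}\THH(\K)$, so that $h_*M=T_*\otimes T_*$. The coproduct $\Delta$ and the two inclusions $i_1,i_2\colon\THH(\K)\to M$ are maps of commutative $\K$-algebras. They therefore commute with $\rho$, $D$ and $\partial$. In particular, the derivation $D$ of $h_*M$ is $D\otimes1+1\otimes D$.

\begin{lem}\label{Dzero}
The derivation $D$ vanishes on $T_*$, and hence on $T_*\otimes T_*$.
\end{lem}

\begin{proof}
Otherwise, let $g$ be one of the generators above with $Dg\neq0$, of least degree. Then $D$ vanishes in all degrees below $|g|$, so
\[ \Delta Dg=(D\otimes1+1\otimes D)\Delta g=Dg\otimes1+1\otimes Dg. \]
Thus $Dg$ is primitive. Its degree is $0$ if $g=\gamma_1$, and is congruent to $1$ or $2$ modulo $2p$ otherwise. By \eqref{noprim} it is zero, a contradiction.
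\end{proof}

Consequently, $\rho$ is surjective and $\partial$ is injective, both for $\THH(\K)$ and for $M$.

\begin{lem}\label{power}
Every nilpotent element $w\in W_*$ satisfies $w^p=0$.
\end{lem}

\begin{proof}
We use induction on $|w|$. Since $W_0=\F_p$ and elements of odd degree square to zero, we may assume that $|w|$ is even and positive. Note that the $p$th power map is additive in even degrees.

Let $J\subset T_*$ be the ideal generated by $\lambda_1$, $\lambda_2$ and all $\gamma_{p^i}$. These generators have vanishing $p$th powers and $T_*/J=P(\mu_2)$, so $J$ is the nilradical. Hence $\rho(w)\in J$ and $\rho(w)^p=0$, which means that $w^p=\partial z$ for some $z\in T_*$. We show that $z$ is primitive.

The nilpotent element $\Delta\rho(w)$ lies in $J\otimes T_*+T_*\otimes J$, because $P(\mu_2)\otimes P(\mu_2)$ is reduced. Lifting its terms along $\rho$, we can write
\[ \Delta w=i_1w+i_2w+\sum_ji_1(w_j')\,i_2(w_j'')+\partial c \]
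in $V(1)_*M$. Here all $w_j'$ and $w_j''$ have degree less than $|w|$, and for each $j$ one of the two maps into $J$. That one is nilpotent, since $\ker\rho$ has square zero, so its $p$th power vanishes by induction. Also $(\partial c)^2=0$. Taking $p$th powers therefore gives $\Delta(w^p)=i_1(w^p)+i_2(w^p)$, that is,
\[ \partial(\Delta z)=\partial(z\otimes1+1\otimes z). \]
As $\partial$ is injective, $z$ is primitive. Its degree $p|w|-2p+3$ is congruent to $3$ modulo $2p$, so $z=0$ by \eqref{noprim}.
\end{proof}

\begin{thm}\label{main2}
In case (\ref{c2}) the $\F_p$-algebra $V(1)_*\THH(\K)$ is isomorphic to
\[ E(x)\otimes E(\lambda_1,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\gamma_1). \]
\end{thm}

\begin{proof}
By Lemma \ref{Dzero} we can lift $\lambda_1$, $\lambda_2$, $\mu_2$ and the $\gamma_{p^i}$ to $W_*$. The lifts of the $\gamma_{p^i}$ are nilpotent, so their $p$th powers vanish by Lemma \ref{power}. The lifts thus define an algebra map $s\colon T_*\to W_*$ with $\rho s=\mathrm{id}$. Since $\partial$ is injective and $\partial z=x\,s(z)$, the induced algebra map $E(x)\otimes T_*\to W_*$ is bijective.
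\end{proof}

\begin{rmk}
For $r<p-1$ one has $V(1)_*L=P(y)/(y^k)$ with $k=(p-1)/r>1$, so Lemma \ref{les} does not apply. As in \cite{Ho}, the algebra $V(1)_*\THH(\K)$ is not determined here in cases (\ref{c3}) and (\ref{c4}).
\end{rmk}

\end{document}
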